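\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\theoremstyle{definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\sC}{\mathcal{C}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Ann}{Ann}

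\begin{document}

\title[Transformation rules under finite covers]{Elementary proofs of the transformation rules for $F$-signatures, splitting primes, and test modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs, in full generality, of the theorems of J.~Carvajal-Rojas and A.~St\"abler on test modules, splitting primes, splitting ratios, and $F$-signatures under finite covers. The rule for test modules follows from an elementwise form of their definition. The other three follow together from one identity of ideals and one choice of dual bases.
\end{abstract}

\maketitle

\section{Introduction}

This note is about how the invariants of a \emph{Cartier module} change along a finite cover. Let $R$ be an $F$-finite noetherian ring of characteristic $p$ and $\sC$ a Cartier algebra over it. The failure of a Cartier module $M$ to be $F$-regular is recorded by its \emph{test module} $\tau(M,\sC)$. When $R$ is local and $M=R$, one also has the \emph{splitting prime} $\beta(R,\sC)$, the \emph{$F$-signature} $s(R,\sC)$, and the \emph{splitting ratio} $r(R,\sC)$. The definitions are recalled in Section~\ref{sec.prelim}.

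Transformation rules under finite covers were found for test ideals in \cite{ST14} and for $F$-signatures in \cite{CRST18,CR22}. Carvajal-Rojas and St\"abler \cite{CRS19} extended them to arbitrary Cartier algebras and to non-normal rings. We reprove their three main theorems with no additional hypotheses. The first concerns $f^!M=\Hom_R(S,M)$ and its trace map $\Tr_M\colon\mu\mapsto\mu(1)$.

\begin{theoremA}[Theorem~\ref{thm.A}]
For a finite cover $f\colon\Spec S\to\Spec R$ and a Cartier $\sC$-module $M$,
\[
\Tr_M\big(\tau(f^!M,f^*\sC)\big)=\tau(M,\sC).
\]
Hence $F$-regularity of $M$ forces $\Tr_M$ to be onto, and when $\Tr_M$ is onto, $F$-regularity descends from $f^!M$ to $M$.
\end{theoremA}

The proof in \cite[\S5]{CRS19} imports one inclusion from \cite[Proposition 6.13]{BS19}. For the other, it takes stable images of local cohomology modules, which requires Blickle's stabilization theorem. It then decomposes them along the fibers of $f$ and uses a description of $\Ass f^!M$. Our proof needs none of this. We restate the condition defining $\tau$ as a containment between submodules of $M$ (Lemma~\ref{lem.criterion}), and both inclusions become computations with elements at a single prime of $S$. We retain two ideas from the earlier work. Cartier operators carry $\p$-power torsion into $\p$-torsion (cf.\ \cite[Lemma 3.2]{BS19}), and $\p$-torsion elements can be lifted through the trace using a linear functional \cite[\S5]{CRS19}.

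As in \cite{CRS19}, the rule for divisorial modules is a consequence. For $T\in\omega_{S/R}=\Hom_R(S,R)$, let $\sigma\colon S\to\omega_{S/R}$ be the map $s\mapsto T(s\cdot-)$.

\begin{theoremB}[Corollary~\ref{cor.B}]
Assume moreover that $R$ and $S$ are $\mathbf G_1+\mathbf S_2$, that $R$ is local or of finite type over a field, and that $\sigma$ is a generic isomorphism. If $D$ is an almost Cartier divisor and $R(D)$ is a $T$-transposable Cartier $\sC$-module, then
\[
T\big(\tau(S(f^*D),f^*\sC)\big)=\tau(R(D),\sC).
\]
\end{theoremB}

The third theorem treats the local invariants. We write $\kappa(-)$ for residue fields.

\begin{theoremC}[Theorem~\ref{thm.C}]
Let $(R,\m)\subset(S,\n)$ be a finite local extension with associated cover $f$, where $R$ is a domain with fraction field $K$. Put $L=K\otimes_RS$. Let $T\colon S\to R$ be a surjective $R$-linear map with $T(\n)\subset\m$, for which $\sigma$ is a generic isomorphism and $R$ is a $T$-transposable Cartier $\sC$-module. Put $\p=\beta(R,\sC)$ and $\q=\beta(S,f^*\sC)$. Then $\q\cap R=\p$, and $F$-purity and $F$-regularity each hold for both pairs or for neither. Moreover,
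\begin{align}
[\kappa(\n):\kappa(\m)]\cdot s(S,f^*\sC)&=[L:K]\cdot s(R,\sC),\label{eq.s}\\
[\kappa(\n):\kappa(\m)]\cdot r(S,f^*\sC)&=[\kappa(\q):\kappa(\p)]\cdot r(R,\sC),\label{eq.r}
\end{align}
where \eqref{eq.r} is read as $0=0$ if the pairs are not $F$-pure.
\end{theoremC}

In \cite[\S4]{CRS19}, formula \eqref{eq.s} is obtained by extending a theorem of Tucker \cite{Tuc12} to certain graded modules of maps and comparing one of these with $f^*\sC$ through duality. Separate arguments then handle the splitting primes and show that all the hypotheses pass to $R/\p\subset S/\q$. We work only with ideals. The splitting ideals of $S$ are exactly $\{s\mid T(sS)\subset I_e\}$, where the $I_e$ are those of $R$ (Lemma~\ref{lem.ideals}). Intersecting them gives the rule for splitting primes. One estimate of their colengths (Lemma~\ref{lem.length}) gives both \eqref{eq.s} and \eqref{eq.r}.

The closest earlier argument is that of Jeffries and Smirnov \cite{JS22}, who also compare colengths of ideals by means of maps between $S$ and a free module. They treat the $F$-signature of split quasi-\'etale extensions of normal henselian domains, controlling the trace through a Galois closure. They leave open whether their method reaches the setting of \cite{CR22}. The operation $\fa\mapsto\{s\mid T(sS)\subset\fa\}$ is not new either. It appears in the treatment of adjoint ideals in \cite[\S5]{CRS19}. Carvajal-Rojas and Fayolle \cite{CRF23} call it \emph{transposition of ideals}, prove that it is transitive in towers, and apply this to centers of $F$-purity. For a Cartier algebra generated by one map, Lemma~\ref{lem.ideals} is an instance of that transitivity. Our contribution is to combine the two ideas and to carry out the length estimate modulo an arbitrary prime.

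Finally, \cite{CRS19} takes the existence of test modules for granted. So that Theorems A and B hold with no such proviso, we prove existence in Section~\ref{sec.existence}. That section is a supplement, and plays no other role in the proofs.

\section{Preliminaries}\label{sec.prelim}

This section only fixes the definitions, which are those of \cite[\S\S2--3]{CRS19}.

\begin{convention}
Commutative rings are noetherian, $F$-finite, and of characteristic $p>0$, and $q=p^e$. A \emph{finite cover} is a finite dominant, hence surjective, morphism. We write $\lambda$ for length and omit $f_*$ from the notation.
\end{convention}

\subsection{Cartier modules and their pullbacks}
A \emph{Cartier $R$-algebra} is a graded ring $\sC=\bigoplus_{e\ge0}\sC_e$ with $\sC_0=R$ and $r\varphi=\varphi r^q$ for $r\in R$, $\varphi\in\sC_e$. Put $\sC_+=\bigoplus_{e\geq1}\sC_e$. A \emph{Cartier module} is a left $\sC$-module $M$ that is finitely generated over $R$. The relation $r\varphi=\varphi r^q$ shows that
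\[
M[\p]:=\{m\in M\mid \p m=0\}
\]
is a Cartier submodule for each prime $\p$. It also shows that
\begin{equation}\label{eq.move}
c\,\sC_+^hV\subset\sC_+^h(cV)
\end{equation}
for all $c\in R$, $h\geq 1$, and $R$-submodules $V\subset M$.

Let $f\colon\Spec S\to\Spec R$ be a finite cover. The Cartier $S$-algebra $f^*\sC=\sC\otimes_RS$ is spanned by the products $(\varphi\otimes1)s$, and we let $\varphi\in\sC$ act on $f^*\sC$-modules as $\varphi\otimes1$. Thus $f^*\sC$-submodules are the $\sC$-stable $S$-submodules. Also, $(f^*\sC)_eV=\sC_eV$ and $(f^*\sC)_+^hV=\sC_+^hV$ for every $S$-submodule $V$. The $f^*\sC$-module structure on $f^!M=\Hom_R(S,M)$ is given by
\begin{equation}\label{eq.action}
(s\mu)(x)=\mu(sx),\qquad(\varphi\mu)(x)=\varphi\big(\mu(x^q)\big)\qquad(s,x\in S,\ \varphi\in\sC_e).
\end{equation}
Taking $x=1$ shows that $\Tr_M$ is $\sC$-linear.

\subsection{Test modules}
Call a Cartier submodule $N\subset M$ \emph{large} if, for each $\p\in\Ass M$, some power of $\sC_+$ kills $H^0_\p(M_\p)/H^0_\p(N_\p)$. Here $H^0_\p$ denotes $\p$-power torsion, and $\varphi\in\sC_e$ acts on $M_\p$ by $\varphi(m/u)=\varphi(u^{q-1}m)/u$. We may as well let $\p$ range over all primes, since $H^0_\p(M_\p)=0$ for $\p\notin\Ass M$. The \emph{test module} $\tau(M,\sC)$ is the smallest large submodule \cite{BS19}, and $M$ is \emph{$F$-regular} if $\tau(M,\sC)=M$.

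\subsection{Splitting primes, $F$-signatures, and splitting ratios}
Let $\sC$ act on a local ring $(R,\m,k)$. The \emph{splitting ideals} and the \emph{splitting prime} are
\[
I_e=I_e(R,\sC)=\{x\in R\mid\varphi(x)\in\m\text{ for all }\varphi\in\sC_e\},\qquad\beta=\beta(R,\sC)=\bigcap_{e\ge1}I_e.
\]
Note that $\m^{[q]}\subset I_e$. The pair is $F$-pure exactly when $\beta\ne R$, and then $\beta$ is prime. It is $F$-regular exactly when $\beta=0$. See \cite{AE05} and \cite[Proposition 2.12, Lemma 2.13]{BST12}. For an $F$-pure pair,
\begin{equation}\label{eq.limits}
s(R,\sC)=\lim_e\frac{\lambda_R(R/I_e)}{q^{\dim R}},\qquad r(R,\sC)=\lim_e\frac{\lambda_R(R/I_e)}{q^{\dim R/\beta}},
\end{equation}
where $e$ runs through the multiples of $\gcd\{e\mid I_e\ne R\}$. The limits exist by \cite[Theorems 3.11 and 4.2]{BST12}. For other pairs, both invariants are $0$.

In \cite{CRS19}, the $F$-signature is written as the limit of $a_e/([k:k^q]\,q^{\dim R})$, where $a_e=\dim_k\sC_e/\sC_e^{\rm ns}$ and $\sC_e^{\rm ns}=\{\varphi\in\sC_e\mid\varphi(R)\subset\m\}$. This agrees with \eqref{eq.limits}. Indeed, the evaluation pairing $\sC_e/\sC_e^{\rm ns}\times F^e_*(R/I_e)\to k$ has zero kernel on both sides by definition, so $a_e=[k:k^q]\,\lambda_R(R/I_e)$. The splitting ratio is defined there as the $F$-signature of $R/\beta$ with the induced action, whose splitting ideals are the $I_e/\beta$.

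\subsection{Transposability}\label{sec.transp}
This notion is defined when $R$ and $S$ are $\mathbf S_1$ and $\sigma$ is a generic isomorphism, so that $\sigma$ is injective. The Cartier module $R$ is \emph{$T$-transposable} if $S$ has a (necessarily unique) Cartier $f^*\sC$-module structure making $\sigma\colon S\to f^!R$ a morphism. Since $T=\Tr_R\circ\,\sigma$, we then have
\begin{equation}\label{eq.transp}
T(\varphi(s))=\varphi(T(s))\qquad(\varphi\in\sC,\ s\in S).
\end{equation}

In the setting of Theorem B, let $K$ and $L=K\otimes_RS$ be the total rings of fractions of $R$ and $S$. They are spanned over $K$ by the fractional ideals $R(D)$ and $S(f^*D)$, respectively. The extension $T\colon L\to K$ maps $S(f^*D)$ into $R(D)$: this is clear where $D$ is Cartier, and $R(D)$ is $\mathbf S_2$. The Cartier module $R(D)$ is \emph{$T$-transposable} if $S(f^*D)$ has a Cartier $f^*\sC$-module structure making
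\[
\varsigma\colon S(f^*D)\to f^!R(D),\qquad x\mapsto T(x\cdot-),
\]
a morphism.

\section{Transformation rules for the local invariants}

Let $(R,\m)\subset(S,\n)$ be a finite local extension and $T\colon S\to R$ an $R$-linear map. Following \cite{CRF23}, for an ideal $\fa\subset R$ we write
\[
\fa^T=\{s\in S\mid T(sS)\subset\fa\}.
\]
This is the largest ideal of $S$ that $T$ maps into $\fa$. It contains $\fa S$, and its formation commutes with intersections. If $T$ is surjective then $T(xS)=xR$ for $x\in R$, so $\fa^T\cap R=\fa$.

\subsection{Splitting ideals and their colengths}

\begin{lemma}\label{lem.ideals}
In the setting of Theorem C, $I_e(S,f^*\sC)=I_e(R,\sC)^T$ for all $e\ge1$.
\end{lemma}

\begin{proof}
The ideal $\m^T$ is proper and contains $\n$, so $\m^T=\n$. If $\fb$ is an ideal of $S$, then so is $\sC_e\fb$, and $T(\sC_e\fb)=\sC_eT(\fb)$ by \eqref{eq.transp}. Therefore
\[
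\fb\subset I_e(S,f^*\sC)\iff\sC_e\fb\subset\m^T\iff\sC_eT(\fb)\subset\m\iff T(\fb)\subset I_e(R,\sC).\qedhere
\]
\end{proof}

The next lemma holds for any $T$. Its error term is bounded in the usual way of Hilbert--Kunz theory; cf.\ \cite{Mon83,JS22}.

\begin{lemma}\label{lem.length}
Let $\p\subset R$ be any prime, $d=\dim R/\p$, and $n$ the rank of $S/\p^T$ over $R/\p$. For any sequence of ideals $\fa_e\supset\p+\m^{[q]}$,
\[
\lambda_R(S/\fa_e^T)=n\cdot\lambda_R(R/\fa_e)+O(q^{d-1}).
\]
\end{lemma}

\begin{proof}
Put $A=R/\p$ and $B=S/\p^T$. By the definition of $\p^T$, the rule $\langle x,y\rangle=T(xy)\bmod\p$ gives a symmetric $A$-bilinear form on $B$ with zero kernel. Hence $B$ is torsion-free and the form is nondegenerate on $B\otimes_A\kappa(\p)$. Choose a basis $x_1,\dots,x_n\in B$ of this vector space. Clearing denominators in the dual basis gives $y_1,\dots,y_n\in B$ and $0\ne c\in A$ with $\langle x_i,y_j\rangle=c\,\delta_{ij}$. The two maps
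\[
A^n\to B,\quad(a_i)\mapsto\sum a_ix_i,\qquad\qquad B\to A^n,\quad b\mapsto(\langle b,y_i\rangle)_i,
\]
compose to multiplication by $c$ in either order.

Since $\fa_eS\subset\fa_e^T$ and $T(\fa_e^T)\subset\fa_e$, these maps descend to maps between $U=(R/\fa_e)^n$ and $V=S/\fa_e^T$. Thus $cV$ lies in an image of $U$, and $cU$ lies in an image of $V$. If $g$ elements generate the $R$-module $S$, then $n\le g$ and
\[
|\lambda_R(V)-\lambda_R(U)|\le\max\{\lambda_R(V/cV),\lambda_R(U/cU)\}\le g\cdot\lambda_R\big(A/(cA+\m^{[q]}A)\big).
\]
The ring $A/cA$ is zero or has dimension $d-1$, and $\m^{[q]}\supset\m^{tq}$ if $t\geq 1$ elements generate $\m$. So the last length is $O(q^{d-1})$, by the Hilbert--Samuel polynomial.
\end{proof}

\subsection{The transformation rules}

\begin{theorem}\label{thm.C}
In the setting of Theorem C, we have $\q=\p^T$, and all the conclusions of Theorem C hold.
\end{theorem}

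\begin{proof}
Write $I_e$ and $J_e$ for the splitting ideals of $R$ and $S$. Intersecting the equalities $J_e=I_e^T$ of Lemma~\ref{lem.ideals} gives $\q=\p^T$, and hence $\q\cap R=\p$. Since $R^T=S$ and $0^T=\ker\sigma=0$, the claims on $F$-purity and $F$-regularity follow.

For the two formulas we may assume that the pairs are $F$-pure. As $J_e\cap R=I_e$, the limits \eqref{eq.limits} for $R$ and for $S$ run over the same $e$. We also have
\[
[\kappa(\n):\kappa(\m)]\cdot\lambda_S(S/J_e)=\lambda_R(S/I_e^T).
\]
Now apply Lemma~\ref{lem.length} with $\fa_e=I_e$, divide by $q^d$, and pass to the limit. For the prime $0$ we have $n=[L:K]$ and $d=\dim R=\dim S$, which gives \eqref{eq.s}. For the prime $\p$ we have $n=[\kappa(\q):\kappa(\p)]$ and $d=\dim R/\p=\dim S/\q$, which gives \eqref{eq.r}.
\end{proof}

\begin{remark}
The proofs of $\q\cap R=\p$ and of \eqref{eq.r} use only $\m^T=\n$ and an action of $f^*\sC$ on $S$ satisfying \eqref{eq.transp}. They do not need $R$ to be a domain or $\sigma$ to be a generic isomorphism.
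\end{remark}

\section{Test modules under finite covers}

We first remove localization and local cohomology from the definition of the test module.

\begin{lemma}\label{lem.criterion}
A Cartier submodule $N\subset M$ is large if and only if, for each prime $\p$, there are $c\in R\smallsetminus\p$ and $h\ge1$ with
\[
c\,\sC_+^hM[\p]\subset N.
\]
\end{lemma}

\begin{proof}
Put $H=H^0_\p(M)$. The formula for the action on $M_\p$ gives $\sC_+^h(H_\p)=(\sC_+^hH)_\p$. So the condition at $\p$ in the definition says that $c\,\sC_+^hH\subset N$ for some $h$ and some $c\notin\p$. Choose $a\geq1$ with $\p^{p^a}H=0$. For $r\in\p$ and $\varphi\in\sC_e$ with $e\ge a$, we have $r\varphi H=\varphi r^qH=0$. Thus $\sC_+^aH\subset M[\p]\subset H$, and we may replace $H$ by $M[\p]$ in the condition.
\end{proof}

\begin{proposition}\label{prop.large}
Let $f\colon\Spec S\to\Spec R$ be a finite cover and $M$ a Cartier $\sC$-module.
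\begin{enumerate}
\item[(a)] If $N\subset M$ is large, then so is $f^!N\subset f^!M$.
\item[(b)] If $P\subset f^!M$ is large, then so is $\Tr_M(P)\subset M$.
\end{enumerate}
\end{proposition}

\begin{proof}
Both are Cartier submodules by \eqref{eq.action}. Let $\q\subset S$ be a prime and $\p=f(\q)$, and put $E=(f^!M)[\q]$. Every prime of $R$ arises this way, so it suffices to transfer the condition of Lemma~\ref{lem.criterion} between $\p$ and $\q$.

(a) Suppose that $c\,\sC_+^hM[\p]\subset N$ with $c\in R\smallsetminus\p$. The maps in $E$ are killed by $\p$, so they take values in $M[\p]$. By \eqref{eq.action}, the maps in $c\,\sC_+^hE$ take values in $N$. That is, $c\,\sC_+^hE\subset f^!N$, and $c\notin\q$.

(b) Suppose that $b\,\sC_+^hE\subset P$ with $b\in S\smallsetminus\q$. Since $R/\p\subset S/\q$ is a finite extension of domains, the class of $b$ divides the class of some $c\in R\smallsetminus\p$. As $\q$ kills $\sC_+^hE\subset E$, we get $c\,\sC_+^hE\subset P$.

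Take a $\kappa(\p)$-linear map $\kappa(\q)\to\kappa(\p)$ sending $1$ to $1$. Its product with a suitable $u\in R\smallsetminus\p$ restricts to a map $\rho\colon S/\q\to R/\p$. For $m\in M[\p]$, the map $x\mapsto\rho(\bar x)m$ lies in $E$ and has trace $um$. Hence $uM[\p]\subset\Tr_M(E)$, and \eqref{eq.move} gives
\[
cu\,\sC_+^hM[\p]\subset c\,\sC_+^h(uM[\p])\subset\Tr_M(c\,\sC_+^hE)\subset\Tr_M(P).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm.A}
In the setting of Proposition~\ref{prop.large}, let $P=\tau(f^!M,f^*\sC)$. Then $\Tr_M(P)$ is the smallest large submodule of $M$. Consequently, Theorem A holds.
\end{theorem}

\begin{proof}
It is large by (b). If $N\subset M$ is large, then $P\subset f^!N$ by (a), so $\Tr_M(P)\subset N$. Thus $\Tr_M(P)=\tau(M,\sC)$. If $\tau(M,\sC)=M$, it follows that $\Tr_M$ is onto. If $\Tr_M$ is onto and $P=f^!M$, it follows that $\tau(M,\sC)=M$.
\end{proof}

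\begin{corollary}\label{cor.B}
Let $G\subset f^!M$ be a Cartier submodule containing $c\cdot f^!M$ for some $M$-regular element $c\in R$. Then $\Tr_M(\tau(G,f^*\sC))=\tau(M,\sC)$. In particular, Theorem B holds.
\end{corollary}

\begin{proof}
The element $c$ is regular on $f^!M$. So for each prime $\q\subset S$, either $(f^!M)[\q]=0$ or $c\notin\q$. By \eqref{eq.move},
\[
c\,\sC_+^h(f^!M)[\q]\subset\sC_+^hG[\q]\subset G\cap\sC_+^h(f^!M)[\q].
\]
By Lemma~\ref{lem.criterion}, a large submodule of $G$ is therefore large in $f^!M$, and a large submodule of $f^!M$ meets $G$ in a large submodule of $G$. Hence $G$ and $f^!M$ have the same test module, and Theorem~\ref{thm.A} applies.

For Theorem B, take $M=R(D)$ and use the notation of \S\ref{sec.transp}. The map $K\otimes_R\varsigma=K\otimes_R\sigma$ is an isomorphism and $S(f^*D)\subset L$. So $\varsigma$ is injective, and its cokernel is killed by a regular element of $R$, which is also regular on $R(D)\subset K$. Let $G$ be the image of $\varsigma$, and note that $\Tr_M\circ\,\varsigma=T$.
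\end{proof}

\section{On the existence of test modules}\label{sec.existence}

Test modules are known to exist over rings essentially of finite type over an $F$-finite field \cite[Theorems 3.4 and 3.6]{BS19}. We know of no reference for the general case, so we include a proof. It adapts to several operators the use of the adjoint map $V\to F^!V$ in the finiteness results of Blickle and B\"ockle \cite{BB11}.

\begin{lemma}\label{lem.uniform}
Let $A$ be a domain and $V$ a finitely generated $A$-module. Let $\varphi_i\colon V\to V$ be finitely many $p^{-e_i}$-linear maps, with $e_i\ge1$ and $V=\sum_i\varphi_i(V)$. Then a single $0\ne c\in A$ kills every torsion quotient $Q=V/N$ with $N$ stable under all $\varphi_i$.
\end{lemma}

\begin{proof}
For each $a$, the module $Q$ is the sum of the images of the $a$-fold composites of the $\varphi_i$. So $r^{p^a}Q=0$ implies $rQ=0$, and $\Ann Q$ is radical. It therefore suffices to show that all $Q$ vanish after inverting finitely many nonzero elements chosen independently of $Q$. In particular, we may assume that $F_*A$ is free.

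We may also assume that all $e_i=1$. Indeed, replace $V$ by $\bigoplus_{0\le j<\max e_i}F^j_*V$, and likewise $N$ and $Q$. As operators, take the identity maps $F^j_*V\to F^{j+1}_*V$ between consecutive summands and the maps $\varphi_i\colon F_*^{e_i-1}V\to V$, each extended by zero. They are $p^{-1}$-linear, and their images span.

The functor $F^!=\Hom_A(F_*A,-)$, with $A$ acting by premultiplication, is exact, preserves rank, and commutes with localization. Define $A$-linear maps $\gamma_i\colon V\to F^!V$ by $\gamma_i(v)(a)=\varphi_i(av)$, so that $\Tr\circ\,\gamma_i=\varphi_i$. Set
\[
W_0(V)=V,\qquad W_{e+1}(V)=\sum_i\big((F^!)^e\gamma_i\big)\big(W_e(V)\big)\subset(F^!)^{e+1}V,
\]
and define $W_e(Q)$ in the same way. Induction on $e$, using exactness of $F^!$ and naturality of $\Tr$, gives the following:
\begin{enumerate}
\item[(i)] $W_{e+1}(V)\subset F^!W_e(V)$;
\item[(ii)] $W_e(Q)$ is the image of $W_e(V)$ in $(F^!)^eQ$;
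\item[(iii)] $W_e(Q)$ is killed by $\Ann Q$, and the $e$-fold trace maps it onto $Q$.
\end{enumerate}
By (i), the ranks of the $W_e(V)$ do not increase, so two consecutive ones agree. After inverting one more element, $W_{e+1}(V)=F^!W_e(V)$ for some $e$. By (ii) and exactness, $W_{e+1}(Q)=F^!W_e(Q)$ for every $Q$.

Suppose that $Q\ne0$, and localize at a minimal prime of $\Ann Q$. Then $(A,\m,k)$ is local and $\m=\Ann Q\ne0$. By (iii), $W_e(Q)$ is a nonzero $k$-vector space and $\m$ kills $W_{e+1}(Q)=F^!W_e(Q)$. So $\m$ kills $F^!k$. But $F^!k$ is the $k$-dual of $F_*(A/\m^{[p]})$, so its annihilator is $\m^{[p]}$. Thus $\m\subset\m^{[p]}$, contradicting Nakayama's lemma.
\end{proof}

\begin{proposition}
Every Cartier module $M$ has a test module.
\end{proposition}

\begin{proof}
Fix a prime $\p$. For any Cartier module $X$, the descending chain $\sC_+^hX$ stabilizes \cite[Proposition 2.13]{Bli13}. Let $V=\sC_+^hM[\p]$ be the stable member for $X=M[\p]$. Then $V=\sC_+V$, so $V=\sum_i\varphi_i(V)$ for finitely many homogeneous $\varphi_i\in\sC_+$. If $N\subset M$ is large, then $V/(V\cap N)$ is a torsion $R/\p$-module by Lemma~\ref{lem.criterion}. Lemma~\ref{lem.uniform} provides one $c\notin\p$ with $cV\subset N$ for all large $N$. By Lemma~\ref{lem.criterion} again, the intersection of all large submodules is large.
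\end{proof}

\begin{thebibliography}{CRST18}

\bibitem[AE05]{AE05}
I.~M. Aberbach and F.~Enescu, \emph{The structure of $F$-pure rings}, Math. Z. \textbf{250} (2005), 791--806.

\bibitem[BB11]{BB11}
M.~Blickle and G.~B\"ockle, \emph{Cartier modules: finiteness results}, J. Reine Angew. Math. \textbf{661} (2011), 85--123.

\bibitem[Bli13]{Bli13}
M.~Blickle, \emph{Test ideals via algebras of $p^{-e}$-linear maps}, J. Algebraic Geom. \textbf{22} (2013), 49--83.

\bibitem[BS19]{BS19}
M.~Blickle and A.~St\"abler, \emph{Functorial test modules}, J. Pure Appl. Algebra \textbf{223} (2019), 1766--1800.

\bibitem[BST12]{BST12}
M.~Blickle, K.~Schwede, and K.~Tucker, \emph{$F$-signature of pairs and the asymptotic behavior of Frobenius splittings}, Adv. Math. \textbf{231} (2012), 3232--3258.

\bibitem[CR22]{CR22}
J.~Carvajal-Rojas, \emph{Finite torsors over strongly $F$-regular singularities}, \'Epijournal G\'eom. Alg\'ebrique \textbf{6} (2022), Art.~1.

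\bibitem[CRF23]{CRF23}
J.~Carvajal-Rojas and A.~Fayolle, \emph{On tame ramification and centers of $F$-purity}, arXiv:2308.02660.

\bibitem[CRS19]{CRS19}
J.~Carvajal-Rojas and A.~St\"abler, \emph{On the behavior of $F$-signatures, splitting primes, and test modules under finite covers}, arXiv:1904.10382.

\bibitem[CRST18]{CRST18}
J.~Carvajal-Rojas, K.~Schwede, and K.~Tucker, \emph{Fundamental groups of $F$-regular singularities via $F$-signature}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{51} (2018), 993--1016.

\bibitem[JS22]{JS22}
J.~Jeffries and I.~Smirnov, \emph{A transformation rule for natural multiplicities}, Int. Math. Res. Not. IMRN (2022), no.~2, 999--1015.

\bibitem[Mon83]{Mon83}
P.~Monsky, \emph{The Hilbert--Kunz function}, Math. Ann. \textbf{263} (1983), 43--49.

\bibitem[ST14]{ST14}
K.~Schwede and K.~Tucker, \emph{On the behavior of test ideals under finite morphisms}, J. Algebraic Geom. \textbf{23} (2014), 399--443.

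\bibitem[Tuc12]{Tuc12}
K.~Tucker, \emph{$F$-signature exists}, Invent. Math. \textbf{190} (2012), 743--765.

\end{thebibliography}

\end{document}
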